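# The sharp energy threshold for chaos in the relativistic N-centre problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symbolic dynamics in the planar relativistic two-centre problem was known for energies above the rest energy $mc^2$. For any number $N\ge2$ of centres and all sufficiently large $c$, we determine exactly which energy levels are chaotic. There is an explicit $h_*<0$ such that every level $h>h_*$ contains compact invariant sets of arbitrarily large entropy, while for $h\le h_*$ every solution begins and ends in a collision. For arbitrary $c$ we extend the known coding theorem to $N$ centres, to unbounded winding, and to a range of energies below $mc^2$.

## 1. Introduction

Let $c_1,\dots,c_N\in\mathbb R^2$ be distinct, with $N\ge2$, and let $\mu_i>0$. The relativistic $N$-centre problem has Hamiltonian
$$H(q,p)=\sqrt{m^2c^4+c^2|p|^2}-V(q),\qquad V(q)=\sum_{i=1}^N\frac{\mu_i}{|q-c_i|}.$$
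On the level $H=h$, motion takes place in the Hill region $\{h+V\ge mc^2\}$. In its interior, orbits are geodesics of the Jacobi metric $((h+V)^2-m^2c^4)|dq|^2$ (see [BDM]).

### Previous results

Baranzini and Canneori [BC] treat $N=2$. They allow a lower-order perturbation of $V$ and assume $h>mc^2-\inf V$, which without perturbation means $h>mc^2$. They code an orbit by its *itinerary*, the sequence of its signed crossings with two collision trajectories $\Gamma_1,\Gamma_2$. Call a sequence *reduced* if no symbol $i$ is followed by $-i$. Their main theorem realises every reduced sequence whose runs of equal symbols have bounded length. They also construct scattering and trapped orbits, which we do not consider.

Bolotin and Kozlov [BK] obtain positive entropy for generalised $N$-centre problems, including inverse-square singularities, in geodesically convex domains on which the Jacobi metric is nondegenerate. They point out that for a Hill region with boundary their method gives only finitely many periodic orbits.

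Periodic orbits with $h>mc^2$, for relativistic centres stronger than Coulomb, are constructed in [BDM]. For $0<h<mc^2$, Boscaggin, Feltrin and Papini [BFP] obtain one periodic orbit per level in a perturbed one-centre problem. In the Newtonian problem with $N\ge3$, symbolic dynamics is known for energies slightly below the escape energy [ST].

### New results

Call an energy level **chaotic** if it has the following three properties.

1. There is $T_0$ such that, for every $k$, the level contains a compact (hence collision-free) invariant set with a cross-section whose return times are at most $T_0$ and whose return map factors onto the full shift on $k$ symbols. Such a set has topological entropy at least $(\log k)/T_0$.
2. The level contains infinitely many periodic orbits.
3. It contains uncountably many *oscillatory* orbits. These are solutions defined for all time, with $q$ bounded, such that $\liminf|q-c_i|=0<\limsup|q-c_i|$ for some $i$, in both time directions.

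Put
$$h_*=-\max_i\sum_{j\ne i}\frac{\mu_j}{|c_i-c_j|}.\tag{1}$$

**Theorem 1 (sharp threshold).** Fix $m$, the $\mu_i$ and the $c_i$. For all sufficiently large $c$, the following hold simultaneously for all $h\in\mathbb R$.

(i) If $h>h_*$, the level $H=h$ is chaotic.

(ii) If $h\le h_*$, every solution of energy $h$ collides with a centre in finite forward time and in finite backward time.

For $N=2$ it suffices that $\mu_1+\mu_2\le\varepsilon_0\,mc^2|c_1-c_2|$, where $\varepsilon_0>0$ is an absolute constant.

Thus the range $h>mc^2$ is replaced by the optimal one. It includes levels whose Hill region consists of $N$ small disjoint discs.

The next result holds for every $c$.

**Theorem 2 (coding).**

(a) Add to $V$ a function $\mathcal R$ that is smooth off the centres and satisfies $|q-c_i|\mathcal R(q)\to0$ as $q\to c_i$. Let $D$ be a smooth closed disc with the centres in its interior, on which $h+V>mc^2$. Assume that $\partial D$ is a closed geodesic or is strictly convex in the Jacobi metric.

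Then there are disjoint collision trajectories $\Gamma_i$ from $\partial D$ to $c_i$ with the following property. Every reduced sequence in $\{\pm1,\dots,\pm N\}^{\mathbb Z}$ that is not eventually constant in either direction is the itinerary of a collision-free solution $q:\mathbb R\to D$ of energy $h$. For each $k$, the subshift of reduced sequences with runs of length at most $k$ is a factor of the return map on a compact invariant set.

(b) Let $\mathcal R=0$, $M=\sum\mu_i$ and $|c_i|\le d$ for all $i$. Suppose that $h>0$ and that, for some $\rho>d$,
$$\Big(h+\frac M{\rho+d}\Big)\Big(h-\frac{Md}{(\rho-d)^2}\Big)>m^2c^4.\tag{2}$$
Then (a) applies to $D=\{|q|\le\rho\}$, and the level is chaotic.

For large $\rho$, condition (2) holds at $h=mc^2$. It therefore holds on a half-line of energies starting below $mc^2$. Under the hypotheses of [BC], a shortest loop around both centres bounds a disc as in (a); see [BC, §5.1]. So (a) contains their realisation theorem and removes the bound on runs.

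**Corollary 3.** There is an absolute constant $\delta_0>0$ such that every relativistic two-centre problem, with any $m,c,\mu_i,c_i$, is chaotic at every energy $h>(1-\delta_0)mc^2$.

We do not compute $\varepsilon_0$ or $\delta_0$, and we do not know whether Theorem 1 holds for every $c$. It cannot hold for arbitrary perturbations $\mathcal R$: if $\mathcal R$ cancels the field of the other centres near each centre, the low levels are Keplerian and integrable.

### Method

Below $mc^2$ we use orbits that spiral into a centre with critical angular momentum. They play the role of the parabolic orbits in Moser's treatment of the Sitnikov problem [Mos]. Diacu and Santoprete [DS] studied such orbits by Melnikov's method in the anisotropic Manev problem.

We must show that the incoming and outgoing critical orbits cross, at every energy. Near $mc^2$ we use a shooting argument of Ważewski type (§4). Near $h_*$ the Melnikov integral is exponentially small, so we continue the critical orbits into the complex domain (§5), an idea going back to Lazutkin (see [GL]). Theorem 2 is proved with minimal geodesics, following Morse [Mor], [BK] and [BC].

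## 2. Equations near a centre

Use units with $m=c=1$. This divides $h$ and the $\mu_i$ by $mc^2$. On the energy level,
$$\dot q=\frac p{h+V},\qquad \dot p=\nabla V,\qquad |p|^2=U:=(h+V)^2-1 .$$

In §§2–5 we move one centre $c_i$ to the origin and divide lengths and times by $\mu_i$. In polar coordinates $(r,\theta)$,
$$h+V=\frac1r+W,\qquad W(q)=h+\lambda\Phi(\varepsilon q),\qquad \Phi(x)=\sum_{j\neq i}\frac{\nu_j}{|x-x_j|}.$$
In terms of the original constants, $\lambda=\varepsilon=\mu_i/mc^2$, $\nu_j=\mu_j/\mu_i$ and $x_j=c_j-c_i$. For $N=2$ we rotate the plane and take instead
$$\Phi(x)=\frac1{|x-(1,0)|},\qquad \varepsilon=\frac{\mu_i}{mc^2|c_1-c_2|},\qquad \lambda=\frac{\mu_j}{mc^2|c_1-c_2|}.$$
In both cases $\Phi$ is fixed, and the hypothesis of Theorem 1 says that $\lambda$ and $\varepsilon$ are small. Put
$$\eta=\lambda\varepsilon,\qquad \omega=W(0).$$
The largest value of $\omega$ over the centres is $h-h_*$.

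Let $y=q\cdot p$ and $L=q\wedge p$, and define a new time by $dt=r(1+rW)\,ds$. Then
$$r_s=ry,\quad y_s=\tfrac12rF_r,\quad \theta_s=L,\quad L_s=\tfrac12F_\theta,\quad y^2+L^2=F,\tag{3}$$
where $F=r^2U=(1+rW)^2-r^2$. Write
$$F=1+2\omega r+(\omega^2-1)r^2+r^2g,\qquad g=\frac{2(W-\omega)}r+W^2-\omega^2,\qquad b=2g+rg_r .$$
For $|\omega|\le2$, real $\theta$ and small $\varepsilon$, the functions $g$ and $b$ are holomorphic in $r$ and are $O(\eta)$ on any prescribed complex disc.

Set $e=y^2-2\omega r-(\omega^2-1)r^2$. By (3),
$$e_s=rb\,r_s,\qquad L^2=1+r^2g-e.\tag{4}$$
Hence, along an arc on which $r$ is bounded and monotone,
$$|\Delta e|\le C\eta\,|\Delta(r^2)|.\tag{5}$$

**Proof of Theorem 1(ii).** Since $h<0$, the Hill region lies in $\{V\ge1\}$. For small parameters this set is contained in the disjoint discs $r\le2$ about the centres.

In each disc, $\omega\le0$ and $|\nabla W|\le C\eta$. Thus on the Hill region $0<1+rW\le2$ and $W+rW_r\le2C\eta r$. It follows that
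$$\tfrac12F_r=(1+rW)(W+rW_r)-r\le-r/2 .$$
So $y_s\le-r^2/2$, while $(\log r)_s=y$ is bounded. In particular the solution exists for all $s$.

If $y\ge0$ for all $s\ge0$, then $r\ge r(0)$ and $y\to-\infty$, which is absurd. Hence $y$ is eventually below a negative constant, and $r\to0$ exponentially in $s$. The physical time $\int_0^\infty r(1+rW)\,ds$ is finite. Time reversal gives the backward statement. ∎

**Lemma 4 (passage near a centre).** Suppose $F_r>0$ for $0\le r\le R$. An orbit entering the disc $r\le R$ with $y<0$ stays there for a uniformly bounded physical time. Either it collides, with $y<0$ throughout, or it *turns*: it has one pericentre and then leaves transversally.

Its least distance $\varrho\ge0$ from the centre is a continuous function of the entry data. If $L\ge\frac12$ throughout, it sweeps an angle of at least $C^{-1}\log(R/\varrho)$.

*Proof.* The derivative $\dot y=F_r/(2(1+rW))$ has a positive lower bound, and $|y|\le\sqrt F$ is bounded. This gives the time bound and the alternative.

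At a turning orbit, $\varrho$ is continuous because the zero of $y$ is simple. At a colliding orbit, it is continuous by continuous dependence on initial data. The last claim follows from $|(\log r)_s|\le C$ and $\theta_s\ge\frac12$. ∎

## 3. A criterion for chaos

Let $S$ be a surface in the energy level, transverse to the flow, with coordinates $(\theta,Z)$. Consider a rectangle
$$Q=\{\theta\in J,\ |Z-\psi(\theta)|\le\gamma\}\subset S,$$
where $J$ is a compact interval shorter than $2\pi$ and $\psi$ is continuous and $2\pi$-periodic. A *crossing* is a path in $Q$ joining the two sides $\theta\in\partial J$, in either direction.

Suppose the first return map $T$ of $S$ is defined on a set $G\subset Q$, with bounded physical return time. For $x\in G$, let $\varrho(x)>0$ be the least value of $r$ on the arc from $x$ to $Tx$. Let $\Theta(x)\in\mathbb R$ be the angle at $Tx$, continued along this arc. Assume that $T$, $\varrho$ and $\Theta$ are continuous.

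**Lemma 5.** The level is chaotic if the following hold.

(a) The set $\{x\in G:\varrho(x)\ge\varrho'\}$ is compact for each $\varrho'>0$, and $\Theta(x)\to+\infty$ as $\varrho(x)\to0$.

(b) If $\varrho(x)$ is small enough, then $|Z-\psi(\theta)|\le\gamma$ at $Tx$.

(c) There is $\varrho_0>0$ such that every crossing has a half-open subpath in $G$ along which $\varrho$ starts above $\varrho_0$ and tends to $0$.

*Proof.* By (a), $\Theta\to\infty$ if and only if $\varrho\to0$. The sets $K_n=\{x\in G:\Theta(x)\in J+2\pi n\}$ are compact and disjoint. By (b) and (c), there is $n_0$ such that for $n\ge n_0$ we have $T(K_n)\subset Q$, and every crossing has a subpath in $K_n$ that $T$ maps to a crossing.

By induction, every finite sequence of integers $n_j\ge n_0$ is realised by points $x_j\in K_{n_j}$ with $Tx_j=x_{j+1}$. By compactness, so is every bi-infinite sequence. The corresponding solutions exist for all time, because the speed is less than $1$ and each return covers a definite distance.

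The points whose full orbit lies in $K_{n_0}\cup\dots\cup K_{n_0+k-1}$ form a compact set that factors onto the full $k$-shift. Sequences with $n_j\to\infty$ as $|j|\to\infty$ give uncountably many oscillatory orbits.

Finally, we use the fixed point theorem of Papini and Zanolin [PZ]. It states that a continuous map from a compact set $K\subset Q$ to $Q$ has a fixed point if every crossing has a subpath in $K$ that is mapped to a crossing. So each $K_n$ with $n\ge n_0$ contains a fixed point of $T$. ∎

## 4. Energies just below the rest energy

**Proposition 6.** Suppose all $x_j$ lie in the open right half-plane. There is $\delta>0$, depending only on $\Phi$, such that the level is chaotic whenever $0<\varepsilon\le\lambda\le\delta$ and $1-\delta\le h<1$.

*Proof.* Constants depend only on $\Phi$, and $\delta$ is decreased finitely many times. As $\delta\to0$, we have $F\to1+2r$ in $C^1$ for bounded $r$. So we may assume $F_r>0$ on any prescribed disc.

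Choose $\alpha\in(0,1)$ with $|\arg x_j|\le\frac\pi2-2\alpha$ for all $j$. Put $R=100/\alpha^2$ and
$$\Omega=\{q_1\le0,\ r\ge R\},\quad \Sigma_-=\{\tfrac\pi2\le\theta\le\tfrac\pi2+\alpha\},\quad \Sigma_+=\{\tfrac{3\pi}2-\alpha\le\theta\le\tfrac{3\pi}2\}.$$
On $\Omega$ we have $0<W-h\le C\lambda$, $|\nabla W|\le C\eta$ and $\partial V/\partial q_1>0$.

*Step 1: passage through the disc $r\le R$.* Consider a passage that begins with $|L-1|\le\frac14$. It consists of at most two monotone arcs, so by (4) and (5), $L$ varies by less than $C_1\eta$. Put $\gamma=2C_1\eta$.

At a pericentre, $L=\sqrt{F(\varrho,\theta)}>1$, and this value tends to $1$ as $\varrho\to0$. At a collision, $\limsup L\le1$. Therefore:

- an orbit entering with $L=1-\gamma$ collides;
- an orbit entering with $L=1+\gamma$ turns, and $\varrho$ has a positive lower bound independent of the entry angle;
- if $\varrho>0$ is small enough, the orbit leaves with $|L-1|\le\gamma$.

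Let $S=\{r=R,\ y>0\}$, with coordinates $(\theta,L)$, and let $Q=[\frac\pi2,\frac{3\pi}2]\times[1-\gamma,1+\gamma]$.

*Step 2: the first exit from $\Omega$ is continuous on $Q$.* Orbits starting at $\theta=\frac{3\pi}2$ leave $\Omega$ at once, transversally. All others enter its interior.

Since $h<1$, the part of the Hill region in $\Omega$ is compact. There $p$ is bounded and $\dot p_1$ has a positive lower bound. So these orbits reach $\partial\Omega$ again in bounded time. If this happens on the line $q_1=0$, then $p_1>0$ there, because $p_1$ is increasing and was positive at some earlier time.

If it happens on the circle $r=R$, we claim that $y<0$. For $W\equiv1$, an orbit with pericentre $(R,\theta_p)$ has $L^2=1+2R$ and
$$\frac1r=\frac{1+\cos\big(\sqrt{1-L^{-2}}\,(\theta-\theta_p)\big)}{2R}.$$
Followed backwards from the pericentre, it sweeps an angle greater than $\pi$ in a bounded part of $\{r>R\}$. By continuous dependence and $F_r>0$, the same holds for small $\delta$. Such an orbit cannot have come from the circle within a half-plane. This proves the claim.

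All exits are therefore transversal, including those at the corners. So the exit time and exit state are continuous.

*Step 3: orbits starting on an edge.* We claim the following.

> An orbit starting on $S$ with $\theta=\frac{3\pi}2$ and $-2\le L<0$ stays in $\Sigma_+$ until it leaves $\Omega$. If it leaves by entering the disc, then $L$ has increased by more than $2\gamma$.

The same proof shows that an orbit starting with $\theta=\frac\pi2$ and $0<L\le2$ stays in $\Sigma_-$, and that $L$ has decreased by more than $2\gamma$ if it enters the disc.

We have $F_\theta=2r(1+rW)W_\theta$, with $1+rW\ge r$ on the Hill region, and
$$W_\theta=-\eta r\sum_j\frac{\nu_j|x_j|\sin(\theta-\arg x_j)}{|\varepsilon q-x_j|^3}.$$
So on $\Sigma_+$ we have $F_\theta>0$, and $F_\theta\ge\eta r^3/C$ when $r\le1/\varepsilon$. Also $|r_s|\le r^2\sqrt U$. Hence an arc in $\Sigma_+$ crossing the annulus $\rho/2\le r\le\rho$, with $2R\le\rho\le1/\varepsilon$, increases $L$ by at least
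$$\frac{\eta\rho^2}{C\max\sqrt U},\tag{6}$$
where the maximum is taken over that arc.

Take $r_1=\eta^{-1/2}/C_2$, with $C_2\ge1$ so large that $r^2|\nabla W|\le\frac14$ on $\Omega\cap\{r\le r_1\}$. Since $\varepsilon\le\lambda$, we have $r_1\le1/\varepsilon$.

Consider the maximal initial $s$-interval on which the orbit lies in $\Sigma_+\cap\Omega$ with $L\le0$ and $r\le r_1$. There $|L|\le2$. By (3), $u=1/r$ satisfies
$$u_{ss}=(u+W)(1-r^2W_r)-L^2u\ge\tfrac12 .$$
Since $0<u\le1/R$, the interval has length at most $4/\sqrt R$. So $\theta$ decreases by at most $8/\sqrt R<\alpha$.

The interval cannot end at $r=r_1$. Indeed, $U\to0$ uniformly on the Hill region in $\Omega\cap\{r\ge r_1/2\}$ as $\delta\to0$, so (6) with $\rho=r_1$ would exceed $2$. Hence it ends either with an exit from $\Omega$ or with $L=0$. In the second case, $L$ and $\theta$ keep increasing while the orbit is in $\Sigma_+$. The orbit can then leave $\Sigma_+$ only by leaving $\Omega$. This proves the first assertion.

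Since $U$ is bounded on $\Omega$, we can fix a constant $\rho\ge2R$ for which (6) exceeds $2\gamma=4C_1\eta$. For small $\delta$ we have $F_r>0$ on $r\le\rho$. So the orbit must reach $r=\rho$ before it can return to the disc. This proves the second assertion.

*Step 4: conclusion.* Define $f:Q\to[1-\gamma,1+\gamma]$ according to the exit from $\Omega$:

- $f=1+\gamma$ if the exit is on the ray $\theta=\frac{3\pi}2$;
- $f=1-\gamma$ if the exit is on the ray $\theta=\frac\pi2$;
- $f$ is the exit value of $L$, truncated to $[1-\gamma,1+\gamma]$, if the orbit enters the disc.

These rules agree at the corners. At the upper corner, $L=-Rp_1<0$. An orbit entering the disc at the lower corner has $L=Rp_1>0$. Either $L>2$, or Step 3 applies to the reversed orbit and gives $L>1+\gamma$.

The three cases are closed subsets of $Q$ by Step 2, so $f$ is continuous. It equals $1+\gamma$ on the side $\theta=\frac{3\pi}2$. By Step 3 it equals $1-\gamma$ on the side $\theta=\frac\pi2$.

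Every crossing therefore has a subpath along which $f$ runs from $1+\gamma$ to $1-\gamma$, taking these values only at the ends. All orbits of this subpath enter the disc with $L=f$; at the ends this follows by continuity.

Let $G$ be the set of points of $Q$ whose orbits leave $\Omega$ by entering the disc with $|L-1|\le\gamma$, and then turn. Lemma 4 and Step 1 give (a), (b) and (c) of Lemma 5. ∎

## 5. Energies down to the threshold

**Proposition 7.** Let $0<\omega_1<1$. If $\lambda,\varepsilon>0$ are small enough, depending only on $\omega_1$ and $\Phi$, then the level is chaotic for every $\omega\in(0,\omega_1]$.

Put
$$\kappa=\sqrt{1-\omega^2},\qquad r_0=2\omega/\kappa^2,\qquad a=\kappa/\omega .$$
The constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $\omega_1$ and $\Phi$. They are uniform as $\omega\to0$, which is what makes the threshold exact. Note that $\kappa\asymp1$ and $r_0\le C$.

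### 5.1 Critical orbits

We have
$$y^2=\kappa^2r(r_0-r)+e,\qquad \tfrac12F_r=\kappa^2(\tfrac12r_0-r)+\tfrac12rb.\tag{7}$$
So $F_r>0$ on $[0,r_0/4]$ and $F_r<0$ on $[3r_0/4,2r_0]$. Fix a small constant $\alpha>0$, and then take $\eta$ much smaller. The annulus of apocentres
$$S=\{y=0,\ L>0,\ |r/r_0-1|\le\alpha\}$$
is transverse to the flow and has coordinates $(\theta,r)$.

Follow an orbit from $S$ in either time direction. By (5), $|e|\le3\alpha r_0^2$ as long as $r$ decreases. By (7), $y$ cannot vanish on $[r_0/4,3r_0/4]$, and by (4), $L\ge\frac12$. So the orbit falls monotonically into the disc $r\le r_0/4$, where Lemma 4 applies.

Let $e^+$ and $e^-$ be the values of $e$ at the end of the forward and backward falls. At a pericentre the value is $-\kappa^2\varrho(r_0-\varrho)<0$. At a collision it is $\lim y^2\ge0$. Along the fall, (5) gives
$$|e-e^\pm|\le C\eta r^2.\tag{8}$$
Together with continuous dependence, this shows that $e^\pm$ are continuous on $S$. It also gives
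$$e^\pm(\theta,r)=\kappa^2r(r-r_0)+O(\eta r_0^2).$$
Thus $e^\pm<0$ on the inner boundary of $S$, and $e^\pm>0$ on the outer boundary.

Call a half-orbit *critical* if the corresponding $e^\pm$ vanishes. It sweeps an infinite angle, and by (8) it satisfies $|e|\le C\eta r^2$.

**Lemma 8.** For each $\theta$, the function $e^\pm(\theta,\cdot)$ has exactly one zero $\psi^\pm(\theta)$. Moreover, $\psi^+\not\equiv\psi^-$.

**Proof of Proposition 7, given Lemma 8.** The functions $\psi^\pm$ have compact graphs, so they are continuous.

For small $\varrho$, consider the circle of pericentres $\{r=\varrho,\ y=0,\ L>0\}$. By (5) and (7), the flow carries it forwards and backwards to two simple closed curves in $S$, each winding once. On the forward image, $e^-\to0$ as $\varrho\to0$, so this curve approaches the graph of $\psi^-$ uniformly. Likewise the backward image approaches the graph of $\psi^+$.

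By Poincaré's integral invariant, the two curves have the same value of $\oint p\cdot dq=\oint L\,d\theta$. On $S$, the function $L=\sqrt F$ is strictly decreasing in $r$. So $(\theta,L)$ are coordinates, and this integral is the area under the curve. Letting $\varrho\to0$ gives
$$\int_0^{2\pi}\sqrt{F(\psi^+(\theta),\theta)}\,d\theta=\int_0^{2\pi}\sqrt{F(\psi^-(\theta),\theta)}\,d\theta .$$
Since $\psi^+\not\equiv\psi^-$, their difference takes both signs.

Choose an interval $J$, shorter than $2\pi$, at whose ends the difference has opposite signs. Put
$$Q=\{\theta\in J,\ |r-\psi^-(\theta)|\le\gamma\},\qquad G=Q\cap\{e^+<0\}.$$
For small $\gamma$, we have $e^+<0$ on one side of $Q$ and $e^+>0$ on the other. Also $e=O(\eta r_0^2)$ on $Q$, so by (5) and (7) the orbits from $G$ return to the interior of $S$.

Lemma 4 gives the bound on return times and conditions (a) and (c) of Lemma 5. Condition (b) is the convergence to the graph of $\psi^-$ established above. ∎

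### 5.2 Proof of Lemma 8

*Step 1: complex coordinates.* Use $\theta$ as the independent variable, and denote $d/d\theta$ by a prime. Put
$$u=1/r,\qquad w=-y/r,\qquad v=e/r^2=w^2+\kappa^2-2\omega u .$$
Then (3) becomes
$$Lu'=w,\qquad Lw'=\omega+r(v-b/2),\qquad L=\sqrt{1+r^2(g-v)}.\tag{9}$$
We allow $u$ and $w$ to be complex, while $\theta$ stays real. Put $z=w+i\kappa$ and $\sigma=2u/z$. Differentiating, and using $2\omega u=w^2+\kappa^2-v$, we obtain from (9)
$$\sigma'=\frac1L\Big(1+\frac{b-v}{z^2}\Big),\qquad (r^2v)'=-\frac{r^3wb}L,\tag{10}$$
and also
$$(L^2)'=r^2g_\theta=F_\theta.\tag{11}$$

With $\zeta=\omega\sigma+2i\kappa$ we have $v=z(z-\zeta)$. When $\sigma\ne0$ and $|v/\zeta^2|$ is small, we recover the original variables by
$$z=\tfrac12\zeta\big(1+\sqrt{1+4v/\zeta^2}\big),\qquad r=\frac2{\sigma z},\qquad w=z-i\kappa .\tag{12}$$
There $\partial(r^2v)/\partial v=r^2(1+O(v/\zeta^2))\ne0$. So $(\sigma,r^2v)$ are local holomorphic coordinates, and (10) is equivalent to (9).

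*Step 2: complex critical orbits.* Consider the convex domain
$$\mathcal D=\{\xi-i\beta:\ |\xi|<\beta,\ \ \kappa/2<\beta<3a/2\}.$$
It contains $-i\kappa$ and the disc of radius $a/4$ about $-ia$. For $\sigma_0=\xi-i\beta\in\mathcal D$ and real $\varphi$,
$$|\sigma_0+\varphi|\ge\tfrac13(\beta+|\varphi|),\qquad |\sigma_0+\varphi+2ia|\ge\tfrac16(a+|\varphi|).$$

Fix $\theta_0\in\mathbb R$ and write $\theta=\theta_0+\varphi$. Consider pairs $(\chi,v)$ of bounded continuous complex functions of $\varphi\ge0$, with norm
$$\max(\|\chi\|_\infty/\tau,\ \|v\|_\infty/\tau^2),$$
where $\tau$ is a small constant. For a pair in the open unit ball, put $\sigma=\sigma_0+\varphi+\int_0^\varphi\chi$ and define $z,r,w$ by (12). The inequalities above give
$$|z|\asymp|\zeta|\asymp1+\omega\varphi,\qquad |w|\le C(1+\omega\varphi),\qquad |r|\asymp\frac1{(\beta+\varphi)(1+\omega\varphi)}.\tag{13}$$
In particular $|r|\le C$. Hence $g,b=O(\eta)$ and $L=1+O(\|v\|_\infty+\eta)$. Define
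$$\hat\chi=\frac1L\Big(1+\frac{b-v}{z^2}\Big)-1,\qquad \hat v(\varphi)=\frac1{r(\varphi)^2}\int_\varphi^\infty\frac{r^3wb}L .$$
By (13),
$$\int_\varphi^\infty|r^3w|\le\frac C{(1+\omega\varphi)^2}\int_\varphi^\infty\frac{dx}{(\beta+x)^3}\le C|r(\varphi)|^2 .$$
Therefore $\|\hat v\|_\infty\le C\eta$ and $\|\hat\chi\|_\infty\le C(\|v\|_\infty+\eta)$.

Choose $\tau$ small, and then $\eta\ll\tau^2$. The map $(\chi,v)\mapsto(\hat\chi,\hat v)$ is holomorphic and sends the unit ball into the ball of radius $\frac1{10}$. By Cauchy's estimate, it is a $\frac15$-contraction on the closed ball of radius $\frac12$. So it has exactly one fixed point in the unit ball. This fixed point depends holomorphically on $\sigma_0$, solves (10), and satisfies
$$\|\chi\|_\infty+\|v\|_\infty\le C\eta.\tag{14}$$
Denote its value $v(0)$ by $v^+(\theta_0,\sigma_0)$. The same construction on $\varphi\le0$ gives $v^-(\theta_0,\sigma_0)$.

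*Step 3: uniqueness of the zeros.* Along a real critical half-orbit, $r$ is bounded and tends to $0$, $v=O(\eta)$, and $|z|\ge\kappa$. By (10), $\sigma'-1=O(\eta)$. Also $z-\zeta=v/z=O(\eta)$, so $z$ is the root chosen in (12). Hence, if its value of $\sigma$ at $\theta_0$ lies in $\mathcal D$, the half-orbit is the fixed point of Step 2.

On $S$ we have $w=0$. Thus $v$ determines $r$, and $\sigma=-ia(1-v/\kappa^2)$. At a zero of $e^\pm(\theta_0,\cdot)$, the number $v=O(\eta)$ therefore solves
$$v=v^\pm\big(\theta_0,-ia(1-v/\kappa^2)\big).$$
The right side is holomorphic and $O(\eta)$ on $|v|<\kappa^2/4$. By Rouché's theorem there is exactly one solution in $|v|<\kappa^2/8$. So the zero is unique. It exists by the sign change found in §5.1.

*Step 4: a consequence of $\psi^+\equiv\psi^-$.* Suppose that $\psi^+\equiv\psi^-$. For each $\theta_1$, the orbit with apocentre $(\theta_1,\psi^+(\theta_1))$ is then critical in both directions, so $v=O(\eta)$ along all of it.

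Fix $\theta_0$. For $\theta_1$ near $\theta_0$, the value $\sigma_0$ of $\sigma$ on this orbit at angle $\theta_0$ lies in $\mathcal D$. As in Step 3, both halves of the orbit are fixed points, so $v^+(\theta_0,\sigma_0)=v^-(\theta_0,\sigma_0)$.

The point $\sigma_0$ depends continuously on $\theta_1$. It also depends injectively on $\theta_1$, because it determines the orbit and the orbit has only one apocentre. By the identity theorem, $v^+(\theta_0,\cdot)=v^-(\theta_0,\cdot)$ on all of $\mathcal D$.

Now take $\sigma_0=-i\kappa$. The two half-solutions join into a complex solution of (9) on $\mathbb R$, with $L^2\to1$ at both ends. By (11),
$$\int_{\mathbb R}F_\theta\big(r(\varphi),\theta_0+\varphi\big)\,d\varphi=0\qquad\text{for every }\theta_0.\tag{15}$$

*Step 5: (15) is impossible for small parameters.* Suppose it holds along a sequence with $\lambda,\varepsilon\to0$. Pass to a subsequence along which $\omega$ converges in $[0,\omega_1]$, and keep the letters $\omega,\kappa$ for the limits. The limit $\omega=0$ is allowed.

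Expand $\Phi(x)=\sum_l|x|^lP_l(\theta)$ near $0$, where the $P_l$ are real trigonometric polynomials. The function $\Phi$ is not radial near $0$. Otherwise it would be radial everywhere by analytic continuation, whereas its singular set is finite, nonempty and omits $0$. Let $l\ge1$ be the least index with $P_l$ nonconstant. For bounded complex $r$,
$$F_\theta=2r(1+rW)W_\theta=2\lambda\varepsilon^l\,r^{l+1}(1+rW)\big(P_l'(\theta)+O(\varepsilon)\big).$$

By (12) and (14), for each $\theta_0$ the solutions $r(\varphi)$ converge pointwise to
$$r_\infty(\varphi)=\frac2{(\varphi-i\kappa)(\omega\varphi+i\kappa(2-\omega))}=\frac1\kappa\Big(\frac1{\kappa+i\varphi}+\frac\omega{\kappa(2-\omega)-i\omega\varphi}\Big).$$
By (13), they are bounded by $C/(1+|\varphi|)$. Divide (15) by $2\lambda\varepsilon^l$. Since $l+1\ge2$, dominated convergence gives
$$\int_{\mathbb R}\big(r_\infty^{l+1}+\omega r_\infty^{l+2}\big)\,P_l'(\theta_0+\varphi)\,d\varphi=0\qquad\text{for every }\theta_0 .$$
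The polynomial $P_l$ has a nonzero Fourier coefficient of some order $n\ge1$. Taking that coefficient in $\theta_0$, we get
$$\int_{\mathbb R}\big(r_\infty^{l+1}+\omega r_\infty^{l+2}\big)\exp(in\varphi)\,d\varphi=0.\tag{16}$$

On the other hand, $r_\infty(\varphi)=\int f(x)\exp(-i\varphi x)\,dx$, where
$$\kappa f(x)=\begin{cases}\exp(-\kappa x),&x>0,\\ \exp\big(\kappa(2-\omega)x/\omega\big),&x<0.\end{cases}$$
The second line is read as $0$ if $\omega=0$. By Fourier inversion, the left side of (16) equals
$$2\pi\big(f^{*(l+1)}+\omega f^{*(l+2)}\big)(n),$$
where the powers are convolution powers. This number is positive, since $f\ge0$ and $f>0$ on $(0,\infty)$. This contradiction proves Lemma 8. ∎

## 6. Proof of Theorem 2

We return to unscaled lengths, with $m=c=1$. Let $D^*=D\setminus\{c_1,\dots,c_N\}$, with the metric $U|dq|^2$, and let $X$ be its universal cover. Both are complete, because $\sqrt U\sim\mu_i/|q-c_i|$ near $c_i$. Hence shortest paths exist. They are geodesics, by the assumption on $\partial D$. A *line* is a geodesic $\mathbb R\to X$ all of whose subarcs are shortest.

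### Part (a)

*The curves $\Gamma_i$.* Take shortest paths from $\partial D$ to points tending to $c_i$. A subsequence converges to a geodesic ray $\Gamma_i$ with $\operatorname{dist}(\Gamma_i(\ell),\partial D)=\ell$ for all $\ell\ge0$. It is embedded, minimising and orthogonal to $\partial D$.

The distance to $\partial D$ is bounded on any small circle about $c_i$. Beyond that arclength, the approximating paths stay inside the circle. So $\Gamma_i$ converges to $c_i$.

Two such rays could meet only at equal arclength. There they would be tangent, since otherwise we would obtain a shortest path with a corner. They would then coincide. Hence the $\Gamma_i$ are disjoint.

*Walls and chambers.* The set $D^*\setminus\bigcup\Gamma_i$ is simply connected. Call its lifts *chambers*, and call the lifts of the $\Gamma_i$ *walls*. The adjacency graph of the chambers is a tree, and reduced sequences describe paths in it without backtracking.

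A line cannot be tangent to a wall, since it would follow the wall and leave $D$. Nor can a shortest path with endpoints off the walls, since it would follow the wall towards the centre and end on it. If either curve met a wall twice, substituting the wall segment would give a shortest path with a corner. So these curves meet each wall at most once, and transversally.

Remove from $D$ disjoint small open discs about the centres, the $i$-th meeting no $\Gamma_j$ with $j\ne i$. Call the remainder $D_0$. The *core* of a chamber is the part of its closure lying over $D_0$. Cores are compact and mutually isometric, and adjacent cores intersect. So points in cores that are $n$ walls apart are at distance at most $C(n+1)$. Every arc from $\Gamma_i$ to $\Gamma_j$ with $j\ne i$ meets $D_0$.

*Realising a sequence.* Let $(X_j)_{j\in\mathbb Z}$ be the chambers along the given sequence. A shortest path from $X_{-n}$ to $X_n$ crosses exactly the prescribed walls. Whenever two consecutive symbols differ, their absolute values differ, so the path meets the core of the chamber between them. Such changes of symbol occur infinitely often in both directions.

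By the distance bound, a subsequence of these paths converges to a line through all those cores. This line crosses every prescribed wall. It crosses no other wall, since it could not come back. So it has the required itinerary. Distinct $\Gamma_i$ are a positive Euclidean distance apart and the speed is less than $1$, so the solution exists for all physical time.

Lines whose itineraries have runs of length at most $k$ meet a core at intervals of length at most $C(k+1)$. Their projections therefore stay in a fixed compact subset of $D^*$. A limit of lines is a line, and itineraries vary continuously by transversality. Hence these lines form the required compact invariant set.

### Part (b)

On $D$ we have $V\ge M/(\rho+d)$. On $\partial D$,
$$V+q\cdot\nabla V=-\sum_i\frac{\mu_i\,c_i\cdot(q-c_i)}{|q-c_i|^3}\ge-\frac{Md}{(\rho-d)^2}.$$
So (2) gives, on $\partial D$,
$$\frac1{2r}\,\partial_r(r^2U)=(h+V)(h+V+q\cdot\nabla V)-1>0,$$
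which is strict convexity. Condition (2) also gives $h(h+V)>1$ on $D$. Hence $h+V>1$ and $U>V^2$ there, and (a) applies.

Consider itineraries $\dots2\,1^{n_j}\,2\,1^{n_{j+1}}\dots$ with $n_j\ge1$. We show that the return time to $\Gamma_2$ is bounded independently of the $n_j$.

Take the arc between core points just before and just after a run $1^n$. Its homotopy class contains a path made of two pieces of bounded length and $n$ turns about $c_1$. For these turns use the spiral
$$|q-c_1|=r_*(1+\vartheta)^{-2},\qquad 0\le\vartheta\le\pi n,$$
followed by its mirror image. Here $\vartheta$ is the angle about $c_1$ and $r_*$ is small and fixed. Since $\sqrt U\le\mu_1/|q-c_1|+C$ near $c_1$, the arc has Jacobi length at most $2\pi\mu_1n+C$.

On the other hand, $\sqrt U\ge V\ge\mu_1/|q-c_1|+C^{-1}$ on $D$, and the arc turns about $c_1$ through an angle of at least $2\pi n-C$. Its Jacobi length is therefore at least $2\pi\mu_1n-C+E/C$, where $E$ is its Euclidean length. Thus $E$ is bounded.

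The arcs joining consecutive runs also have bounded length, and the speed $\sqrt U/(h+V)$ has a positive lower bound on $D$. So the return times are bounded. Taking $n_j\in\{1,\dots,k\}$ gives property 1.

An arc of bounded Euclidean length that turns through $2\pi n-C$ comes within $O(1/n)$ of $c_1$. Hence sequences with $n_j\to\infty$ as $|j|\to\infty$ give property 3.

Finally, every loop in the free homotopy class $1^n2$ meets the compact set $D_0$. So the class contains a shortest loop, which is a periodic orbit. These classes are primitive and distinct, which gives property 2. ∎

## 7. Proofs of Theorem 1(i) and Corollary 3

**Theorem 1(i).** Theorem 2(b) covers $h\ge1$.

Next choose a centre that is an extreme point of the convex hull of the centres. For $N=2$ choose one with the smaller $\mu_i$, so that $\varepsilon\le\lambda$. After a rotation, the other centres lie in the open right half-plane. Proposition 6 then covers $1-\delta\le h<1$, with $\delta\in(0,1)$ independent of $c$.

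For $h_*<h<1-\delta$, use a centre attaining the maximum in (1). Then $\omega=h-h_*>0$. Moreover $\omega\le1-\delta/2$ as soon as $|h_*|=\lambda\Phi(0)\le\delta/2$. Proposition 7 covers all these levels at once.

Every smallness condition, including those in part (ii), depends only on the functions $\Phi$. For $N=2$ there is a single such function, so $\varepsilon_0$ is absolute. ∎

**Corollary 3.** Use units with $m=c=1$. If $M\le\varepsilon_0|c_1-c_2|$, Theorem 1 covers all $h\ge0$.

Otherwise, place the origin at $c_1$ and take $d=M/\varepsilon_0$ and $\rho=KM$. Condition (2) becomes
$$\Big(h+\frac1{K+\varepsilon_0^{-1}}\Big)\Big(h-\frac{\varepsilon_0^{-1}}{(K-\varepsilon_0^{-1})^2}\Big)>1 .$$
For a large absolute constant $K$ this holds at $h=1$. It therefore holds for all $h>1-\delta_0$, with $\delta_0\in(0,1)$ absolute. ∎
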